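\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\avg}{{\mathbb E}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\Pav}{\overline{\Pr}}
\newcommand{\ind}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{\indent Remark}

\begin{document}

\title{Partial Recovery Limits for Optimal Codes\\
on Erasure Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motivated by content delivery to receivers of unequal quality, we
study the broadcast of a uniform source over erasure channels, where
each receiver recovers as many source symbols as it can. We determine
exactly how well the stronger receivers can do when the weakest one
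operates at its Shannon limit.

Specifically, we first construct linear codes in which some source
symbols are repeated, and a codeword that carries the others is added
on top. Under bandwidth expansion these codes strictly improve on
segmentation of the source into uncoded and coded parts.

We then show that no code, linear or not, does better. With $b$
channel uses per source symbol, the limiting distortion of an optimal
code on better channels is a power series in the erasure probability.
Its coefficients are nonnegative, and its derivative at one is at most
$b$. Every such series through the Shannon point occurs.

This gives the corresponding corner of the distortion region in closed
form, for every bandwidth ratio, finite field, and number of
receivers.
\end{abstract}

\begin{IEEEkeywords}
joint source-channel coding, erasure broadcast channel, erasure
distortion, intermediate performance, hybrid codes
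\end{IEEEkeywords}

\section{Introduction}

A server that broadcasts media seldom faces identical receivers. Some
lose few packets and others lose many. The content is often useful
even when incomplete, so each receiver is judged by the fraction of the
source symbols that it fails to recover. This fraction is called the
\emph{erasure distortion}.

For one receiver the best performance is classical. If there are $b$
channel symbols per source symbol, and each is erased with probability
$p$, the least distortion is $D_0=1-b(1-p)$, provided this is
positive. When $b\le1$, uncoded transmission attains the limit for all
$p$ at once. When $b>1$, the limit is attained by protecting part of
the source with a capacity-achieving code, but then a better channel
brings no benefit.

In this paper we ask how much benefit is possible. If a code is optimal
at erasure probability $p$, how small can its distortion be at erasure
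probability $x<p$? This is the weak-receiver corner of the source
broadcast problem with bandwidth mismatch. Answering it requires
improving both the known inner bound and the known outer bound.

\subsection{Inner Bounds}

Partial recovery with rateless codes is analyzed in \cite{sanghavi}.
The broadcast problem is studied in \cite{tks,ltks}, and its version
with feedback in \cite{tmk}. The closest earlier work is \cite{ltks},
which cuts the source into segments and protects each with a separate
erasure code. When the weakest receiver is to be optimal, this amounts
to sending one segment uncoded and one at capacity. The resulting
distortion is
\begin{equation}\label{eq:seg}
D_{\mathrm{seg}}(x)=D_0\,x/p .
\end{equation}

Repeating a symbol $m$ times makes its loss probability $x^m$, which
falls faster than \eqref{eq:seg}. Plain repetition is not optimal at
$p$, because a second received copy is wasted. We remove the waste by
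adding to all the copies a codeword that carries other source symbols.
Every surplus copy then becomes an equation in those symbols. We call
the result a \emph{masked repetition code}.

The superposition of coded and uncoded layers is a familiar principle
of hybrid coding \cite{mittal,mlk}. In multiple description coding,
where descriptions are arbitrarily long, redundancy between
descriptions is removed by binning \cite{ppr}; see \cite{ahmed} for
the erasure case. Here the channel alphabet is fixed.

\subsection{Outer Bounds}

The standard converse for source broadcast introduces an auxiliary
random variable. It is due to \cite{rfz} in the Gaussian case, and is
developed for general sources in \cite{khezeli,yu,kop}. For erasure
channels it has been applied with Hamming distortion \cite{tks,kop},
and further bounds for linear and for systematic codes appear in
\cite{rp}. With erasure distortion, the auxiliary-variable bound says
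no more than the point-to-point limits (Remark~\ref{rem:aux}). We know
of no earlier converse for general codes that even prevents two
receivers from being optimal together.

Our main result is a converse that matches masked repetition exactly.
In particular, if $b>1$ and
\begin{equation}\label{eq:m}
\frac{D_0}{b}=\lambda\frac{p^m}{m}+(1-\lambda)\frac{p^{m+1}}{m+1}
\end{equation}
for an integer $m\ge1$ and $\lambda\in(0,1]$, then the least
distortion at every $x\le p$ is
\begin{equation}\label{eq:Dstar}
D^*(x)=b\Big(\lambda\frac{x^m}{m}+(1-\lambda)\frac{x^{m+1}}{m+1}\Big).
\end{equation}

One ingredient of the proof is a relation between updates and losses.
If changing a source symbol alters only $t$ code symbols, all of them
are erased with probability $p^t$, and for a linear code each such
event lowers the rank of the received generator matrix \cite{mcw}. We
need a form of this relation for arbitrary encoders, where a change in
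one symbol may alter almost the whole codeword. We obtain it by
defining update sets through conditional probabilities, and by
adapting Friedgut's proof of his junta theorem \cite{friedgut}.

\subsection{Organization}

Section~\ref{sec:def} fixes the model. Masked repetition codes are
constructed in Section~\ref{sec:exist}. In Section~\ref{sec:conv} we
state the converse, derive \eqref{eq:Dstar} from it, and then prove
it. Section~\ref{sec:conc} describes what remains open.

\section{Definitions and Notation}\label{sec:def}

Source and channel symbols belong to a fixed finite field $\ff_q$.
Logarithms and entropies are to base $q$, and
$h(t)=-t\log t-(1-t)\log(1-t)$. We write $[n]=\{1,\dots,n\}$ and
$T+j=T\cup\{j\}$, and we take $0^0=1$.

The source $S$ is uniform on $\ff_q^k$. A \emph{code} is an arbitrary
map $\phi:\ff_q^k\to\ff_q^n$, and $X=\phi(S)$. Over the erasure
channel EC($x$), the receiver observes $(T,X_T)$, where $T$ contains
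each $j\in[n]$ independently with probability $1-x$.

As usual for erasure distortion, a receiver may leave a symbol
undecided but may not output a wrong value. Hence the best decoder
leaves undecided exactly the \emph{lost set}
\begin{equation*}
L(S,T)=\{i:\ s_i\ne S_i\text{ for some $s$ with }\phi(s)_T=X_T\}.
\end{equation*}
This set is a function of the observation, and it can only shrink as
$T$ grows.

\begin{definition}
The \emph{distortion profile} of $\phi$ is
$D_\phi(x)=\avg|L(S,T)|/k$, where $T$ is produced by EC($x$).
\end{definition}

The conditional entropy of $S$ given any observation is at most the
number of symbols that the observation leaves undetermined. Therefore
\begin{equation}\label{eq:p2p}
kD_\phi(x)\ge H(S\mid T,X_T)\ge k-n(1-x).
\end{equation}
Throughout, we fix $p\in(0,1)$ and $b>0$ such that $D_0=1-b(1-p)>0$.
(If $b(1-p)\ge1$, all receivers can have vanishing distortion.)

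\begin{definition}
A sequence of codes with $k\to\infty$ and $n/k\to b$ is
\emph{optimal} if $D_\phi(p)\to D_0$.
\end{definition}

\begin{definition}
A power series $F(x)=\sum_{l\ge0}u_lx^l$ is \emph{admissible} if
\begin{equation*}
u_l\ge0\ \text{ for all }l,\qquad \sum_l l\,u_l\le b,\qquad F(p)=D_0 .
\end{equation*}
\end{definition}

\section{Existence of Masked Repetition Codes}\label{sec:exist}

In this section we realize every admissible series by linear codes.
The coefficient $u_l$ will be the fraction of source symbols that are
sent $l$ times.

Let $F$ be admissible and put $a=1-\sum_lu_l$. Since $F(p)=D_0$,
\begin{equation}\label{eq:a}
a=b(1-p)-\sum_lu_l(1-p^l),
\end{equation}
and this is nonnegative because $1-p^l\le l(1-p)$.

Take $n=\lceil bk\rceil$. For each $l\ge1$, select
$k_l=\lfloor u_lk\rfloor$ source symbols and give each of them its own
block of $l$ positions. There is room, as $\sum_l lk_l\le n$. Let
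$R\in\ff_q^n$ carry each selected symbol throughout its block and be
zero elsewhere. Let $S^\circ$ consist of $k^\circ\le ak$ further source
symbols. We transmit
\begin{equation*}
X=R+GS^\circ,
\end{equation*}
where $G$ is a uniformly random $n\times k^\circ$ matrix. The
remaining source symbols are not sent.

In each block that meets $T$, the receiver subtracts one received
symbol from the other received symbols. Together with the received
symbols outside the blocks, this gives $J$ linear equations in
$S^\circ$ alone, where $J$ is $|T|$ minus the number of blocks that
meet $T$. Given $T$, their coefficient vectors are independent and
uniform.

Over EC($p$), \eqref{eq:a} gives $\avg J=(a+o(1))k$. Changing the
status of one position changes $J$ by at most one, so the variance of
$J$ is at most $n$. If $a>0$, we can therefore choose
$k^\circ=(a-o(1))k$ so that $\Pr(J\ge k^\circ+\sqrt k)\to1$. On this
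event the equations have full rank $k^\circ$ with probability at least
$1-q^{-\sqrt k}$. If $a=0$, we take $k^\circ=0$.

Hence we may fix $G$ so that $S^\circ$ is determined with probability
$1-o(1)$ over EC($p$), and thus over every EC($x$) with $x\le p$. Once
$S^\circ$ is known, the receiver subtracts $GS^\circ$. The lost symbols
are then precisely those that were not sent and those whose block was
entirely erased. We have proved the following.

\begin{theorem}\label{thm:exist}
For every admissible $F$ there is an optimal sequence of linear codes
with $D_\phi(x)\to F(x)$ for all $x\in[0,p]$.
\end{theorem}

\vspace{0.05in}
\emph{Example:} Let $p=1/2$ and $b=8/5$, so that $D_0=1/5$. The series
$F(x)=\frac45x^2$ is admissible. Four fifths of the source is sent
twice, and the other fifth forms the mask. At $x=0.1$ the distortion
is $0.008$, whereas \eqref{eq:seg} gives $0.04$.

\section{Impossibility Result for General Codes}\label{sec:conv}

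We now show that no other profile is possible.

\begin{theorem}\label{thm:conv}
Every optimal sequence of (possibly nonlinear) codes has a subsequence
along which $D_\phi$ converges, uniformly on $[0,p]$, to an admissible
series.
\end{theorem}

The proof occupies the subsections below. We first record the
consequence for broadcasting. If $b>1$, then $0<D_0/b<p$, so
\eqref{eq:m} has a unique solution $(m,\lambda)$.

\begin{corollary}\label{cor:corner}
Let $b>1$. Every optimal sequence satisfies
$\liminf D_\phi(x)\ge D^*(x)$ for all $x\in[0,p]$, and one sequence of
linear codes attains $D^*(x)$ for all these $x$ at once. Moreover, for
$0<x<p$,
\begin{equation}\label{eq:strict}
\max\{0,\,1-b(1-x)\}<D^*(x)<D_{\mathrm{seg}}(x).
\end{equation}
\end{corollary}

Thus, when the weakest receiver is optimal, receivers with erasure
probabilities $x_1,\dots,x_K\le p$ can attain distortions
$D_1,\dots,D_K$ if and only if $D_t\ge D^*(x_t)$ for every $t$.

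\begin{IEEEproof}[Proof of Corollary \ref{cor:corner}]
The polynomial $D^*$ is admissible, with $\sum_l lu_l=b$. By
Theorem~\ref{thm:exist} it is attained.

For the lower bound, fix $x$ and consider the points
$P_l=(p^l/l,\,x^l/l)$, $l\ge1$. The segment from $P_{l+1}$ to $P_l$
has slope
\begin{equation*}
A_l=\frac{\int_0^xt^{l-1}(1-t)\,dt}{\int_0^pt^{l-1}(1-t)\,dt}\in[0,1].
\end{equation*}
Raising $l$ by one multiplies the integrand by at most $x$ on $[0,x]$
and by at least $x$ on $[x,p]$. So $A_l$ is nonincreasing in $l$, and
the polygon through the points is convex. Writing the line through
$P_m$ and $P_{m+1}$ as $t\mapsto A_mt-B$, we obtain
\begin{equation}\label{eq:line}
x^l\ge A_mp^l-Bl
\end{equation}
for $l\ge1$, with equality at $m$ and $m+1$. Since $P_l\to(0,0)$, we
have $B\ge0$. Since $A_m\le1$, \eqref{eq:line} also holds for $l=0$.
Every admissible $F$ therefore satisfies
$F(x)\ge A_mD_0-Bb=D^*(x)$, and Theorem~\ref{thm:conv} gives the bound.

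Finally, $D^*$ has no constant term, and it has a positive term of
degree at least two because $D_0/b<p$. Hence $D^*(x)/x$ is positive
and strictly increasing, and the derivative of $D^*$ is less than $b$
on $(0,1)$. Comparison with the values at $x=p$ gives
\eqref{eq:strict}.
\end{IEEEproof}

\begin{remark}
In the rateless regime, $p$ and $x$ tend to $1$ with $b(1-p)=c<1$ and
$b(1-x)=c'>c$ fixed. Then \eqref{eq:seg} tends to $1-c$, so the
stronger receiver gains nothing. In contrast, \eqref{eq:Dstar} tends
to $(1-c)e^{-t(c'/c-1)}$, where $te^t=c/(1-c)$.
\end{remark}

\begin{remark}\label{rem:aux}
For two receivers, the auxiliary-variable bound asks for
reconstructions $\hat S_1,\hat S_2$ of a single source symbol $S$ such
that, for every noisy version $V$ of $S$,
\begin{equation*}
\frac{I(V;\hat S_1)}{1-p}+\frac{I(S;\hat S_2\mid V)}{1-x}\le b .
\end{equation*}
If $\hat S_t$ is $S$ erased with probability $D_t$, the left side is a
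convex combination of $(1-D_1)/(1-p)$ and $(1-D_2)/(1-x)$. The
condition is thus implied by \eqref{eq:p2p}. By \eqref{eq:strict}, it
is not tight.
\end{remark}

\subsection{Update sets}

The idea behind Theorem~\ref{thm:conv} is the following. With an
optimal code, the lost symbols are nearly independent and uniform, so
revealing almost all the other source symbols does not help to recover
$S_i$. But once they are revealed, along with a few code symbols, the
positions that still depend on $S_i$ can be identified. Receiving any
of these positions would be informative about $S_i$, and so it must
have been enough for recovery even without the help. We will show that
these positions behave like the block of a repetition code.

Fix an optimal sequence, an integer $M\ge1$, and parameters
$0<\delta\le(1-p)/2$, $0<\kappa<1/2$ and $0<\alpha<1$. Put
$p_1=p/(1-\delta)$, and note that $p_1\le(1+p)/2$. Let
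$U\subseteq[k]$ and $T_0,T_1\subseteq[n]$ contain each element with
probability $\alpha$, $\delta$ and $1-p_1$ respectively. All these
choices are independent of one another and of $S$. Then
$T=T_0\cup T_1$ is distributed as over EC($p$). We write $L=L(S,T)$
and
\begin{align*}
Y&=(T_0,T_1,X_T),\\
Z&=(U,\ S_{[k]\setminus U},\ T_0,\ X_{T_0}),\\
Z_i&=(U\setminus\{i\},\ S_{[k]\setminus(U+i)},\ T_0,\ X_{T_0}).
\end{align*}
Conditioning on $Z$ is the same as conditioning on $Z_i$ when
$i\in U$, and on $(Z_i,S_i)$ when $i\notin U$.

Let $d(y)=|L|-H(S\mid Y=y)\ge0$ and $\Lambda=\avg\,d(Y)$. By
\eqref{eq:p2p} and optimality,
\begin{equation}\label{eq:waste}
\Lambda=\avg|L|-H(S\mid Y)=o(k).
\end{equation}

For events indexed by $i\in[k]$, we write $\Pav$ for the probability
averaged over $i$. A nonnegative quantity is \emph{negligible} if its
iterated upper limit is zero when first $k\to\infty$, then
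$\alpha\to0$, and then $\kappa\to0$, with $\delta$ and $M$ fixed.

\begin{definition}
Suppose that every value of $S_i$ has positive probability given
$Z_i$. The \emph{update set} $\Delta_i$ consists of those $j\in[n]$
for which some nonconstant map $g_{ij}:\ff_q\to\ff_q$ satisfies
\begin{equation*}
\Pr\big(X_j=g_{ij}(a)\mid Z_i,\ S_i=a\big)\ge1-\kappa
\quad\text{for all }a\in\ff_q .
\end{equation*}
Otherwise we set $\Delta_i=\emptyset$.
\end{definition}

The set $\Delta_i$ and the maps $g_{ij}$ are functions of $Z_i$. We
call $i$ \emph{flat} if every value of $S_i$ has probability at least
$1/(2q)$ given $(Y,Z_i)$. A flat index is lost, and the converse is
almost always true.

\begin{lemma}\label{lem:flat}
The probability $\Pav(i\in L,\ i\text{ is not flat})$ is negligible.
\end{lemma}
\begin{IEEEproof}
Given $(Y,U)$, the symbols outside $U$ have entropy at most
$\avg|L\setminus U|$. So \eqref{eq:waste} gives
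\begin{equation}\label{eq:hidden}
H(S\mid Y,Z)\ge\avg|L\cap U|-\Lambda=\alpha\avg|L|-\Lambda .
\end{equation}
By subadditivity, the left side is at most
$\alpha\sum_iH(S_i\mid Y,Z_i)$. Hence
\begin{equation*}
\sum_i\big[\Pr(i\in L)-H(S_i\mid Y,Z_i)\big]\le\Lambda/\alpha=o(k).
\end{equation*}
For a given value of $(Y,Z_i)$, the entropy of $S_i$ is zero if
$i\notin L$ and at most one otherwise. If $i$ is not flat, it is less
than one by a positive constant that depends only on $q$. The claim
follows.
\end{IEEEproof}

\begin{lemma}\label{lem:hit}
The probability $\Pav(i\in L,\ T_1\cap\Delta_i\ne\emptyset)$ is
negligible.
\end{lemma}
\begin{IEEEproof}
Let $j$ be the least element of $T_1\cap\Delta_i$, if there is one.
Since $T_1$ is independent of $(S,Z_i)$, the probability that $j$
exists and $X_j\ne g_{ij}(S_i)$ is at most $\kappa$. On the other
hand, $X_j$ is known from $(Y,Z_i)$, and $g_{ij}(a)\ne X_j$ for some
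$a$. If $i$ is flat, the event $X_j\ne g_{ij}(S_i)$ therefore has
conditional probability at least $1/(2q)$. Thus $i$ is flat and $j$
exists with probability at most $2q\kappa$. Now apply
Lemma~\ref{lem:flat}.
\end{IEEEproof}

Next we show that no other single position helps. Call $j$
\emph{pivotal} for $i$ if $i\in L$ and $i\notin L(S,T+j)$.

\begin{lemma}\label{lem:pivot}
The probability $\Pav(\text{some }j\notin\Delta_i\text{ is pivotal for }i)$
is negligible.
\end{lemma}
\begin{IEEEproof}
Fix $0<\eta<1/(2q)$. Call a value $v$ of $X_j$ \emph{rare} if
$\Pr(X_j=v\mid Y)<\eta$.

We first dispose of rare values. Let $\tilde X_j=X_j$ if this value is
rare, and let $\tilde X_j=*$ otherwise. Then
$H(\tilde X\mid Y)\le n\gamma$, where $\gamma=h(q\eta)+q\eta$. The
expected number of symbols left undetermined by $(Y,\tilde X)$ is at
least $H(S\mid Y,\tilde X)\ge\avg|L|-\Lambda-n\gamma$. Hence, on
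average, at most $\Lambda+n\gamma$ indices have a pivotal position
whose value is rare.

For a value $v$ of $X_j$ that is not rare, let $C_{j,v}$ be the set of
$i\in L$ such that $Y$ and the event $X_j=v$ determine $S_i$. Put
$C_j=\bigcup_vC_{j,v}$. These sets are functions of $Y$. With
$K=\lceil2/\eta\rceil$, we claim that every $E\subseteq[n]$ satisfies
\begin{equation}\label{eq:cover}
\Big|\bigcup_{j\in E}C_j\Big|\le K\,d(Y)+qK|E| .
\end{equation}
To see this, fix $Y=y$ and take a maximal family of disjoint $K$-sets,
each contained in some $C_{j,v}$. On each of them, $S$ takes one
particular value with probability at least $\eta$, so its entropy
there is at most $1+(1-\eta)K\le K-1$. By subadditivity the family has
at most $d(y)$ members. Outside their union, every $C_{j,v}$ has fewer
than $K$ elements. This proves \eqref{eq:cover}.

Now let $E$ be the set of positions $j$ at which the realized value of
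$X_j$ has probability less than $1-\kappa$ given $Z$. By the chain
rule,
\begin{align*}
\alpha k&\ge H(X_{T_0}\mid U,S_{[k]\setminus U},T_0)\\
&\ge\delta\sum_jH(X_j\mid Z)\ \ge\ \delta\,\avg|E|\,\log\frac1{1-\kappa}.
\end{align*}
Define $E_i$ in the same way with $(Z_i,S_i)$ in place of $Z$, so that
$E_i=E$ when $i\notin U$. Let $G_i$ be the event that $i\in C_j$ for
some $j\in E_i$. By \eqref{eq:cover},
\begin{equation*}
\Pav(G_i)\le\alpha+\frac{K\Lambda}{k}
+\frac{qK\alpha}{\delta\log\frac1{1-\kappa}},
\end{equation*}
which is negligible for fixed $\eta$.

Finally, consider an outcome at which $i$ is flat, $G_i$ fails, and
$\Pr(G_i\mid Y,Z_i)<1/(2q)$. Suppose that $j$ is pivotal for $i$ and
that its value $v$ is not rare, so that $i\in C_j$. We show that
$j\in\Delta_i$.

Let $a_0$ be the value of $S_i$, and put $g(a_0)=v$. By flatness, for
each $a\ne a_0$ there is an outcome outside $G_i$ with the same
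$(Y,Z_i)$ and with $S_i=a$. Let $g(a)$ be the value of $X_j$ there. We
have $g(a)\ne v$, since $X_j=v$ forces $S_i=a_0$. Thus $g$ is
nonconstant. At each of these $q$ outcomes, $i\in C_j$ and $G_i$
fails, so $j\notin E_i$. This says that
$\Pr(X_j=g(a)\mid Z_i,S_i=a)\ge1-\kappa$ for all $a$, as required.

By Markov's inequality, the probability in the statement is at most
\begin{equation*}
\frac{\Lambda+n\gamma}{k}+\Pav(i\in L,\ i\text{ is not flat})
+(1+2q)\Pav(G_i).
\end{equation*}
Its iterated upper limit is at most $b\gamma$, and $\gamma\to0$ as
$\eta\to0$.
\end{IEEEproof}

\subsection{Structure of the loss events}

Lemma~\ref{lem:pivot} concerns the addition of one position. To pass
to the whole erasure pattern, we use a version of the argument of
\cite{friedgut} in which only an approximation of the Boolean function
is assumed to have bounded total influence.

Give $\{0,1\}^n$ the product measure in which each coordinate equals
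$1$ with probability $\pi\in(0,1)$. For a function $f$, let
$\partial_jf$ be its value with coordinate $j$ set to $1$, minus its
value with that coordinate set to $0$. We use the following form of
hypercontractivity \cite[Ch.~10]{odonnell}: there is $C=C(\pi)$ such
that $\|P\|_4\le C^t\|P\|_2$ for every polynomial $P$ of degree at
most $t$.

\begin{lemma}\label{lem:junta}
For all $K,\xi>0$ there is $\theta=\theta(\pi,K,\xi)>0$ with the
following property. Let $f$ be $\{0,1\}$-valued, let $N$ be
real-valued, and let $J\subseteq[n]$. Suppose that
\begin{equation*}
\sum_j\avg(\partial_jN)^2\le K,\qquad\avg(N-f)^2\le\theta,
\end{equation*}
and that $\Pr(\partial_jf\ne0)\le\theta$ for all $j\notin J$. Then $f$
agrees, except with probability $\xi$, with a $\{0,1\}$-valued function
of the coordinates in $J$.
\end{lemma}
\begin{IEEEproof}
Put $\psi=\min\{1,\max\{0,3N-1\}\}$. Then $\psi=f$ wherever
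$|N-f|\le1/3$, so $\Pr(\psi\ne f)\le9\theta$. Also
$\sum_j\|\partial_j\psi\|_2^2\le9K$, and for $j\notin J$,
\begin{equation*}
\Pr(\partial_j\psi\ne0)\le\theta'
:=\theta\Big(1+\frac9\pi+\frac9{1-\pi}\Big).
\end{equation*}
In the orthonormal product basis we have
$\sum_{R\ni j}\hat\psi(R)^2=\pi(1-\pi)\|\partial_j\psi\|_2^2$. The sets
with $|R|>t$ therefore carry total weight at most $9K/t$.

Let $P_j$ be the part of $\partial_j\psi$ of degree at most $t$. For
$j\notin J$, H\"older's inequality gives
\begin{equation*}
\|P_j\|_2^2=\avg[P_j\,\partial_j\psi]
\le(\theta')^{1/4}\|\partial_j\psi\|_2\|P_j\|_4,
\end{equation*}
so $\|P_j\|_2^2\le C^{2t}\sqrt{\theta'}\,\|\partial_j\psi\|_2^2$. This
bounds the weight of the sets $R\ni j$ with $|R|\le t$. If $\psi_J$
is the conditional expectation of $\psi$ given the coordinates in $J$,
then summing over $j\notin J$ yields
\begin{equation*}
\avg(\psi-\psi_J)^2\le9K/t+9KC^{2t}\sqrt{\theta'} .
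\end{equation*}
Rounding $\psi_J$ to the nearest integer gives a function that differs
from $f$ with probability at most
$72\theta+8\avg(\psi-\psi_J)^2$. Choose $t$ large and then $\theta$
small.
\end{IEEEproof}

Let $c_i\in\{0,1\}$ be a most likely value of $\ind[i\in L]$, given
$(S,Z_i)$ and given that $T_1\cap\Delta_i=\emptyset$. It is a function
of $(S,Z_i)$. Symbols with $c_i=0$ play the role of the mask.

\begin{proposition}\label{prop:structure}
The quantity
\begin{equation*}
\zeta=\Pav\big(\ind[i\in L]\ne c_i\,\ind[T_1\cap\Delta_i=\emptyset]\big)
\end{equation*}
is negligible.
\end{proposition}
\begin{IEEEproof}
Let $\mu_i$ be the conditional distribution of $S_i$ given $Y$ and
$S_{<i}=(S_1,\dots,S_{i-1})$. Put
\begin{equation*}
f_i=\ind[i\notin L],\qquad N_i=\frac{q\mu_i(S_i)-1}{q-1}.
\end{equation*}
For fixed $(S,Z_i)$ we regard these as functions of $T_1$, and we
apply Lemma~\ref{lem:junta} with $\pi=1-p_1$ and $J=\Delta_i$.

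If $i\notin L$, then $N_i=1$. If $i\in L$, then $|N_i|$ is at most
twice the total variation distance from $\mu_i$ to the uniform
distribution. Pinsker's inequality and the chain rule give
\begin{equation}\label{eq:close}
\sum_i\avg(N_i-f_i)^2\le2\ln q\,\big(\avg|L|-H(S\mid Y)\big)=o(k).
\end{equation}
Let $Y^{j}$ be the observation obtained by replacing $T_1$ with
$T_1\setminus\{j\}$. In the same way, for each $j$,
\begin{align}
\sum_i\avg(\partial_jN_i)^2
&\le2\ln q\sum_iI(S_i;X_j\mid Y^{j},S_{<i})\nonumber\\
&=2\ln q\;I(S;X_j\mid Y^{j})\le2\ln q.\label{eq:inf}
\end{align}

Fix $\xi>0$, put $K=4b\ln q/\xi$, and take $\theta$ from
Lemma~\ref{lem:junta}. We bound the probability, over $(S,Z_i)$ and a
uniform $i$, that a hypothesis of that lemma fails. By \eqref{eq:inf}
and Markov's inequality, the first fails with probability at most
$\xi$ for large $k$. By \eqref{eq:close}, the second fails with
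probability $o(1)$. If the third fails, then, as $f_i$ is monotone,
some $j\notin\Delta_i$ is pivotal with conditional probability at least
$\theta p_1$. By Lemma~\ref{lem:pivot} this failure has negligible
probability.

When the hypotheses hold, $f_i$ is within $\xi$ of a function that is
constant on the event $T_1\cap\Delta_i=\emptyset$. By the choice of
$c_i$, that event contributes at most $2\xi$ plus a negligible amount
to $\zeta$. Its complement contributes a negligible amount by
Lemma~\ref{lem:hit}. Since $\xi$ is arbitrary, the claim follows.
\end{IEEEproof}

\subsection{Packing of the update sets}

Define
\begin{equation*}
w_l=\Pav(c_i=1,\ |\Delta_i|=l).
\end{equation*}
These numbers will converge to the coefficients of the series. The
constraint on their mean holds because the update sets involved are
essentially disjoint.

\begin{lemma}\label{lem:pack}
The sum $\sum_{l\le M}l\,w_l$ is at most $b$ plus a negligible
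quantity.
\end{lemma}
\begin{IEEEproof}
Call $j$ a \emph{copy} of $i$ if $i\in L$ and, given $Y$, the symbol
$X_j$ is a bijective function of $S_i$. We first show that elements of
$\Delta_i$ are usually copies of a lost $i$.

Fix $t\le M$, and let $j$ be the $t$-th element of $\Delta_i$, if it
exists. Let $B_i$ be the event that $j$ exists and that either
$X_j\ne g_{ij}(S_i)$ or $i\in L(S,T+j)$. Given $(S,Z_i)$, adding $j$
to $T_1$ has the same effect as conditioning on $j\in T_1$. Hence
\begin{equation*}
\Pav(B_i)\le\kappa+
\frac{\Pav(i\in L,\ T_1\cap\Delta_i\ne\emptyset)}{1-p_1},
\end{equation*}
which is negligible by Lemma~\ref{lem:hit}.

Suppose that $j$ exists, $i$ is flat, and $\Pr(B_i\mid Y,Z_i)<1/(2q)$.
For every $a$ there is then an outcome outside $B_i$ with the same
$(Y,Z_i)$ and with $S_i=a$. Thus $Y$ and the event $X_j=g_{ij}(a)$
force $S_i=a$. It follows that $g_{ij}$ is a bijection and that $j$ is
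a copy of $i$. By Markov's inequality and Lemma~\ref{lem:flat}, the
average probability that $i\in L$ and $j$ exists but is not a copy is
negligible.

Now put $\omega=(S,U,T_0)$ and
$\mathcal I=\{i:c_i=1,\ |\Delta_i|\le M\}$. The set $\mathcal I$ and
all update sets are functions of $\omega$. Let $B'_i$ be the event that
$i\in\mathcal I$ and $T_1\cap\Delta_i=\emptyset$, but some element of
$\Delta_i$ is not a copy of $i$. By
Proposition~\ref{prop:structure} and a union bound over $t\le M$,
$\Pav(B'_i)$ is negligible. With $\rho=p_1^{2M}$, call
$i\in\mathcal I$ \emph{reliable} if $\Pr(B'_i\mid\omega)\le\rho/4$.
The expected number of unreliable indices in $\mathcal I$ is $k$ times
a negligible quantity.

Suppose that $i\ne i'$ are reliable and that $\Delta_i$ meets
$\Delta_{i'}$. Given $\omega$, with probability at least $\rho/2$ the
set $T_1$ avoids $\Delta_i\cup\Delta_{i'}$ and neither $B'_i$ nor
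$B'_{i'}$ occurs. Then $i$ and $i'$ have a common copy, so both are
lost and, given $Y$, each of $S_i,S_{i'}$ determines the other.

A class of $t\ge2$ lost symbols that determine one another contributes
at least $t-1$ to $d(Y)$. So at most $2d(Y)$ indices lie in such
classes. The expected number of reliable indices whose update set
meets that of another reliable index is therefore at most
$4\Lambda/\rho=o(k)$.

The update sets of the remaining reliable indices are disjoint, and
their sizes sum to at most $n$. Each discarded index of $\mathcal I$
contributes at most $M$. Taking expectations and dividing by $k$
proves the lemma.
\end{IEEEproof}

\subsection{Distortion on better channels}

So far we have examined only EC($p$). A code might conceivably carry
further information that becomes usable only on a better channel. The
last lemma excludes this.

\begin{lemma}\label{lem:better}
With $x_1=x/(1-\delta)$, the quantity
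\begin{equation*}
\sup_{0\le x\le p}\Big|D_\phi(x)-\sum_lw_l\,x_1^l\Big|
\end{equation*}
is negligible.
\end{lemma}
\begin{IEEEproof}
Fix $x$. Let $T_2$ contain each position independently with
probability $1-x_1$, independently of $(S,U,T_0)$. Generate $T_1$ by
keeping each element of $T_2$ independently with probability
$r=(1-p_1)/(1-x_1)$. Note that $r\ge1-p_1$. The observation
$Y'=(T_0,T_2,X_{T_0\cup T_2})$ is equivalent to that of EC($x$), and
\begin{equation*}
\sum_lw_lx_1^l=\Pav(c_i=1,\ T_2\cap\Delta_i=\emptyset).
\end{equation*}

For the upper bound on $D_\phi(x)$, suppose that $i$ is lost given
$Y'$. Then $i\in L$, so the case $c_i=0$ has average probability at
most $\zeta$. If $T_2$ meets $\Delta_i$, then $T_1$ does so with
conditional probability at least $r$, so this case has average
probability at most $\zeta/r$. Hence
\begin{equation}\label{eq:upper}
D_\phi(x)\le\sum_lw_lx_1^l+(1+1/r)\zeta .
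\end{equation}

For the lower bound we may assume that $\zeta\le1/2$. Define
\begin{align*}
V&=\{i\in U:\ c_i=1,\ T_2\cap\Delta_i=\emptyset\},\\
\hat V&=\{i\in U\cap L:\ T_2\cap\Delta_i=\emptyset\},
\end{align*}
and put $W=(Z,T_2,V,S_{[k]\setminus V})$. The variable $W$ is a
function of $(S,U,T_0,T_2)$. The set $\hat V$ is a function of
$(Y,Z,T_2)$, because $Z$ determines $\Delta_i$ for $i\in U$.

An index on which $V$ and $\hat V$ differ belongs to $U$ and satisfies
the event in Proposition~\ref{prop:structure}. That event is
independent of whether $i\in U$. By subadditivity and the concavity of
$h$,
\begin{equation*}
\avg|V\triangle\hat V|\le\alpha k\zeta,\qquad
H(V\mid Y,Z,T_2)\le\alpha k\,h(\zeta).
\end{equation*}
Given $(Y,Z,T_2,V)$, the only unknown symbols outside $V$ are those in
$(U\cap L)\setminus V$. Also, $T_2$ is independent of $S$ given
$(Y,Z)$. So \eqref{eq:hidden} yields
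\begin{align}
H(S\mid Y,W)&\ge\avg|U\cap L|-\Lambda-\alpha k\,h(\zeta)\nonumber\\
&\qquad-\avg|(U\cap L)\setminus V|\nonumber\\
&\ge\avg|V|-\sigma,\label{eq:W}
\end{align}
where $\sigma=\Lambda+\alpha k(\zeta+h(\zeta))$. Since
$H(S\mid W)\le\avg|V|$, it follows that $I(S;Y\mid W)\le\sigma$.

Given $W$, the set $T_1$ is a random thinning of $T_2$ that is
independent of $S$. The chain rule gives
\begin{equation*}
\sigma\ge I(S;Y\mid W)=H(X_{T_1}\mid W,T_1)\ge r\,H(X_{T_2}\mid W).
\end{equation*}
By \eqref{eq:W} we also have $H(S\mid W)\ge\avg|V|-\sigma$. Therefore
\begin{align*}
H(S\mid Y',W)&=H(S\mid W)-H(X_{T_2}\mid W)\\
&\ge\avg|V|-(1+1/r)\sigma .
\end{align*}
On the other hand, the chain rule and \eqref{eq:p2p} give
\begin{align*}
H(S\mid Y',W)&\le H(S_U\mid Y',U,S_{[k]\setminus U})\\
&\le\alpha\sum_iH(S_i\mid Y',S_{<i})\le\alpha kD_\phi(x).
\end{align*}
Since $\avg|V|=\alpha k\sum_lw_lx_1^l$, we conclude that
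\begin{equation}\label{eq:lower}
D_\phi(x)\ge\sum_lw_lx_1^l
-\Big(1+\frac1r\Big)\Big(\frac{\Lambda}{\alpha k}+\zeta+h(\zeta)\Big).
\end{equation}
The error terms in \eqref{eq:upper} and \eqref{eq:lower} are
negligible, uniformly in $x$.
\end{IEEEproof}

It remains to take limits.

\begin{IEEEproof}[Proof of Theorem \ref{thm:conv}]
For $x\le p$ we have $0\le x_1-x\le\delta$ and $x_1\le(1+p)/2$. Since
$\sum_lw_l\le1$,
\begin{equation*}
\Big|\sum_lw_lx_1^l-\sum_{l\le M}w_lx^l\Big|
\le M\delta+\Big(\frac{1+p}2\Big)^M .
\end{equation*}
For each large $M$ take $\delta=M^{-2}$. By Lemmas~\ref{lem:pack} and
\ref{lem:better}, we can choose $\kappa$, then $\alpha$, and then a
code $\phi_M$ arbitrarily far along the sequence, so that the
corresponding numbers $w_l^{(M)}$ satisfy
\begin{gather*}
\sum_{l\le M}l\,w^{(M)}_l\le b+\frac1M,\\
\sup_{x\le p}\Big|D_{\phi_M}(x)-\sum_{l\le M}w^{(M)}_lx^l\Big|
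\le\frac2M+\Big(\frac{1+p}2\Big)^M .
\end{gather*}
Pass to a subsequence along which $w^{(M)}_l\to u_l$ for every $l$.
Then $u_l\ge0$, and $\sum_llu_l\le b$ by Fatou's lemma. As the
coefficients lie in $[0,1]$ and $p<1$, the profiles converge uniformly
on $[0,p]$ to $F(x)=\sum_lu_lx^l$. Optimality gives $F(p)=D_0$, so $F$
is admissible.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conc}

Theorems~\ref{thm:exist} and \ref{thm:conv} together describe every
limiting profile that an optimal code can have on better channels. In
particular, nonlinear codes offer no advantage there, and the answer
does not depend on the field. The converse uses no algebraic
structure, and it holds for any finite alphabet common to the source
and the channel. The alphabet must remain fixed as $k$ grows.

We have not determined the rest of the distortion region, where the
weakest receiver accepts a distortion larger than $D_0$. In that case
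the quantity $\Lambda$ in \eqref{eq:waste} may be linear in $k$, and
our argument does not apply. Whether masked repetition, combined with
parity symbols for the stronger receivers, remains optimal in part of
that range is an open question.

\end{document}
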